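\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ev}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\sa}{\mathsf a}
\newcommand{\sM}{\mathsf M}
\newcommand{\eps}{\epsilon}
\newcommand{\hw}{\widehat w}
\newcommand{\oH}{\overline H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\ep}{\hfill$\Box$\medskip}

\title[Diffusions with discontinuous interaction]{Large deviations for diffusions interacting through discontinuous kernels}
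\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Large Deviations Principle (LDP) for the empirical measure of $N$ diffusions in $\rr^d$ whose drift and diffusion matrix both depend on the convolution of that measure with a bounded kernel. The kernel needs no modulus of continuity and may be discontinuous on any $\sigma$-porous set, such as a countable union of hypersurfaces. At weak coupling it may be any bounded Borel function. The rate function is the explicit action of Dawson and G\"artner. With discontinuous interaction in the diffusion coefficient, such a result was known only for the rank kernel on the line. The main tool is a multi-scale entropy inequality for Fokker--Planck equations with measurable coefficients, from which we deduce that paths of finite action have integrable Fisher information.
\end{abstract}

\maketitle

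\section{Introduction}

We consider $N$ particles in $\rr^d$ whose motion is governed by
\begin{equation}\label{sde}
\dd X_i(t)=b(X_i(t),\rho^N_t)\,\dd t+\sqrt{2a(X_i(t),\rho^N_t)}\;\dd W_i(t),\qquad i=1,\ldots,N.
\end{equation}
Here $\rho^N_t=\frac1N\sum_i\delta_{X_i(t)}$, the $W_i$ are independent Brownian motions, and
\begin{equation}\label{coef}
a(x,\mu)=A(x,K*\mu(x)),\qquad b(x,\mu)=B(x,K*\mu(x))
\end{equation}
for a bounded kernel $K:\rr^d\to\rr^k$. When $d=1$ and $K=\mathbf 1_{[0,\infty)}$, the number $N\,K*\rho^N_t(X_i(t))$ is the rank of the $i$-th particle, and \eqref{sde} is the rank-based model of stochastic portfolio theory. Other discontinuous kernels let a particle respond to its ranks under several criteria, or to the number of particles in a ball or a cone around it. Our aim is to find the large deviations of $\rho^N$ for all such systems, in every dimension.

If $a$ does not depend on the measure, the LDP goes back to Dawson and G\"artner \cite{DG}. Girsanov's theorem then reduces the problem to independent particles, and very irregular drifts can be treated (see \cite{HHMT,La}). This reduction is lost once $a$ depends on the measure. Budhiraja, Dupuis and Fischer \cite{BDF} and Fischer \cite{Fi} allow such dependence for continuous coefficients. They assume uniqueness for the controlled limit equations, which is verified under Lipschitz-type conditions. For discontinuous interaction in the diffusion coefficient, the only LDP we know of is that of Dembo, Shkolnikov, Varadhan and Zeitouni \cite{DSVZ}, for the rank kernel on the line. Their proof works with the distribution function, which solves a local parabolic equation, and they point out that it is tied to this form of the coefficients. No such reduction is available for \eqref{coef}.

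To state our results, fix $T>0$. Let $M_1$ be the space of probability measures on $\rr^d$ with the L\'evy--Prokhorov metric $d_L$, and let $\CC=C([0,T],M_1)$ carry the corresponding uniform metric, with open balls $\mathbb B(\gamma,\delta)$. We write $(\mu,f)=\int f\,\dd\mu$ and identify a measure with its density when it has one. Matrices carry the Hilbert--Schmidt norm.

\begin{definition}
For $\mu\in M_1$ with $m(\mu):=(\mu,|x|)<\infty$, the entropy and the Fisher information are
\[
H(\mu)=\int\mu\log\mu\,\dd x,\qquad F(\mu)=\int\frac{|\nabla\mu|^2}{\mu}\,\dd x .
\]
They equal $+\infty$ unless $\mu\in L^1$, respectively $\mu\in W^{1,1}$. A set $Z\subset\rr^d$ is \emph{porous} if there are $c,r_0>0$ such that for every $x\in\rr^d$ and $r\le r_0$, some $y$ satisfies $|y-x|<r$ and $\mathrm{dist}(y,Z)>2cr$. A countable union of porous sets is \emph{$\sigma$-porous}.
\end{definition}

\begin{asmp}\label{ass}
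(a) $K$ is bounded and Borel, and $B$ is bounded and continuous.
\newline
(b) $A$ is $C^1$ with bounded derivative, and its values are symmetric matrices with spectrum in $[\lambda,\Lambda]\subset(0,\infty)$. Let $L>0$ be a Lipschitz constant for $A$ in its second argument, and set $\theta:=\lambda/(8L\sqrt d)$.
\newline
(c) The initial positions are deterministic and $\rho^N_0\to\rho_0$ weakly, where $m(\rho_0)<\infty$ and $H(\rho_0)<\infty$.
\newline
(d) $K=K^{(1)}+K^{(2)}$, where the discontinuity points of $K^{(1)}$ form a $\sigma$-porous set and $\sup|K^{(2)}|<\theta$.
\end{asmp}

Weak solutions of \eqref{sde} exist by \cite[Theorem 2.6.1]{Kr}. We do not need them to be unique, and our results hold for any choice of them.

\begin{definition}
For $\gamma\in\CC$ and $g\in C_c^\infty([0,T]\times\rr^d)$, with $a$ and $b$ evaluated at $(x,\gamma_t)$, let
\begin{align*}
\Phi_\gamma(g)&=(\gamma_T,g_T)-(\gamma_0,g_0)-\int_0^T(\gamma_t,\partial_tg+b\cdot\nabla g+a:\nabla^2g)\,\dd t,\\
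(g,g)_\gamma&=\int_0^T(\gamma_t,\nabla g\cdot a\nabla g)\,\dd t .
\end{align*}
We set $J(\gamma)=\sup_g[\Phi_\gamma(g)-(g,g)_\gamma]$ if $\gamma_0=\rho_0$, and $J(\gamma)=\infty$ otherwise.
\end{definition}

By the Riesz representation theorem, $J(\gamma)<\infty$ exactly when $\gamma$ is a weak solution of the tilted equation
\begin{equation}\label{tilt}
\partial_t\gamma=\nabla^2:\big(a(\cdot,\gamma_t)\gamma\big)-\dv\big((b(\cdot,\gamma_t)+w)\gamma\big),\qquad\gamma_0=\rho_0,
\end{equation}
for some $w\in L^2(\dd\gamma_t\dd t)$. In that case
\begin{equation}\label{Jw}
J(\gamma)=\min_w\ \frac14\int_0^T\big(\gamma_t,w\cdot a(\cdot,\gamma_t)^{-1}w\big)\,\dd t ,
\end{equation}
the minimum being over all such $w$. The following is our main result.

\begin{thm}\label{main}
Under Asmp.~\ref{ass}, the paths $\rho^N$ satisfy the LDP in $\CC$ with speed $N$ and good rate function $J$.
\end{thm}

\begin{rmk}
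Lipschitz hypersurfaces are $\sigma$-porous, and so are fractals such as the von Koch curve. Hence, for arbitrary $A$ as in (b), condition (d) holds for every bounded continuous kernel, every bounded semi-algebraic kernel (for instance the spatial rank kernel $x/|x|$), indicators of convex sets, and kernels of bounded variation on the line. Taking $K^{(1)}=0$ covers all bounded Borel kernels at weak coupling. Components of $K$ that enter only the drift are unrestricted, since they can be rescaled and put in $K^{(2)}$. For the rank kernel we recover the LDP of \cite[Theorem 1.4]{DSVZ}, under weaker assumptions on the coefficients and the initial data.
\end{rmk}

Most of the theorem survives with no condition on the kernel.

\begin{thm}\label{borel}
Under Asmp.~\ref{ass}(a)--(c), the LDP upper bound with rate $J$ holds for all closed subsets of $\CC$. Moreover,
\begin{equation}\label{lbd}
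\liminf_{N\to\infty}\frac1N\log\pp\big(\rho^N\in\mathbb B(\gamma,\delta)\big)\ge-J(\gamma),\qquad\delta>0,
\end{equation}
whenever $J(\gamma)<\infty$ and $\sup_tH(\gamma_t)<\infty$. For each $M<\infty$ there is $T_M>0$ such that, if $T\le T_M$, this includes every $\gamma$ with $J(\gamma)\le M$.
\end{thm}

We do not know whether (d) can be dropped from Theorem \ref{main}. The question left open is whether, for a strongly coupled Borel kernel, the entropy can blow up along a path of finite action, and what such a path would cost.

The LDP requires no uniqueness for the limit equation. With slightly smoother $A$ and $B$ uniqueness does hold, and we obtain a law of large numbers.

\begin{cor}\label{lln}
Suppose, in addition to Asmp.~\ref{ass}, that $B$ and the derivative of $A$ are Lipschitz. Then \eqref{tilt} with $w=0$ has exactly one solution $\gamma^\star\in\CC$, and $\pp(\rho^N\notin\mathbb B(\gamma^\star,\delta))$ decays exponentially in $N$ for every $\delta>0$.
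\end{cor}

The analytic core of the paper is a regularity theorem for \eqref{tilt}.

\begin{thm}\label{reg}
Under Asmp.~\ref{ass}, every solution $\gamma\in\CC$ of \eqref{tilt} with $w\in L^2(\dd\gamma_t\dd t)$ satisfies
\[
\sup_{t\le T}H(\gamma_t)<\infty,\qquad\int_0^TF(\gamma_t)\,\dd t<\infty .
\]
\end{thm}

For the rank kernel and the distribution function $R$ of $\gamma$, this gives the integrability of $R_{xx}^2/R_x$ and of $R_x^3$, which \cite{DSVZ} obtain from $L^p$ parabolic theory. For Lipschitz diffusion matrices, Fisher information bounds of this type are classical (see \cite[Chapter 7]{BKRS}). The difficulty here is that $a(\cdot,\gamma_t)$ is only as regular as $\gamma_t$. We average the entropy balance of the Gaussian smoothings of $\gamma$ over all small scales. The error terms then add up to a conditional variance of $a$, and the convolution structure lets us absorb that variance into the dissipation.

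For the lower bound we do not approximate $\gamma$ by smooth paths. Instead we steer the particles towards $\gamma$ with a feedback control, and measure the error by a one-sided distance.

Several ingredients come from earlier work. The overall scheme of regularity, local bounds and tilting follows \cite{DSVZ}, and the use of controlled particle systems follows \cite{BDF}. The comparison in Section \ref{s5} is of the kind developed in \cite{BRS}. An inexpensive control was used to compensate for rough coefficients, for another purpose, in \cite{KS}.

\section{Outline: proofs of Theorems \ref{main}, \ref{borel} and \ref{reg}}

We now state six propositions and deduce the theorems from them. The propositions are proved in Sections \ref{s3}--\ref{s7} and use only Asmp.~\ref{ass}(a)--(c). Constants $C$ depend only on $d$, $T$ and the data of that assumption, unless indicated otherwise.

Let $G_s$ be a centered Gaussian vector of covariance $sI$, and let $\mu^s$ be the convolution of $\mu$ with its law. For $m(\mu)<\infty$ and $s\le1$, it is standard that
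\[
-C-m(\mu)\le H(\mu^s)\le\tfrac d2\log(1/s),\qquad F(\mu^s)\le d/s,
\]
and that $H(\mu^s)\uparrow H(\mu)$ and $F(\mu^s)\uparrow F(\mu)$ as $s\downarrow0$. By de Bruijn's identity \cite{St},
\begin{equation}\label{D}
D(\mu,u):=H(\mu)-H(\mu^u)=\frac12\int_0^uF(\mu^s)\,\dd s .
\end{equation}
We also set $\oH_u(\mu)=\frac1u\int_0^uH(\mu^s)\,\dd s$. This is finite, and $H(\mu^u)\le\oH_u(\mu)\le H(\mu)$.

Since $\int\mu\log^+\mu\le H(\mu)+m(\mu)+C$, splitting according to whether $\mu\le R$ gives
\begin{equation}\label{UI}
(\mu,f)\le R\|f\|_{L^1}+\frac{H(\mu)+m(\mu)+C}{\log R},\qquad 0\le f\le1,\quad R>1 .
\end{equation}
Let $K_n\in C_c^\infty$ be obtained by mollifying $K$ at distance $1/n$ and cutting it off outside the ball of radius $n$. Then $K_n\to K$ boundedly and a.e. The sets $\KK_h=\{\mu:H(\mu)\le h,\ m(\mu)\le h\}$ are tight, so \eqref{UI} yields
\begin{equation}\label{Kn}
\lim_{n\to\infty}\ \sup_{\mu\in\KK_h}\ \sup_{|x|\le r}\ |K-K_n|^2*\mu(x)=0\qquad\text{for all }h,r<\infty .
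\end{equation}
In particular $\Theta(K-K_n,\mu)\to0$ uniformly on $\KK_h$, where
\[
\Theta(f,\mu):=\sup_{|z|\le1}\iint|f(x-y+z)|^2\,\mu(\dd x)\mu(\dd y).
\]

\begin{definition}
A path $\gamma\in\CC$ is an \emph{elliptic flow of energy $V$} if it is a weak solution of
\[
\partial_t\gamma=\nabla^2:(\sa\gamma)-\dv(v\gamma),
\]
where $\sa(t,x)$ is Borel and symmetric with spectrum in $[\lambda,2\Lambda]$, and $\int_0^T(\gamma_t,|v|^2)\,\dd t\le V$. It is \emph{self-consistent} if also $\gamma_0=\rho_0$ and $\sa(t,x)=a(x,\gamma_t)$.
\end{definition}

By \eqref{Jw}, a path with $J(\gamma)\le M$ is a self-consistent flow of energy $2T\|B\|_\infty^2+8\Lambda M$. By the superposition principle \cite[Theorem 2.5]{Tr}, an elliptic flow is the family of marginals of a continuous process
\begin{equation}\label{Y}
Y_t=Y_0+\int_0^tv(s,Y_s)\,\dd s+\sM_t ,
\end{equation}
where $\sM$ is a martingale with covariation $2\int_0^t\sa(s,Y_s)\,\dd s$. In particular, $m(\gamma_t)\le m(\gamma_0)+C(1+\sqrt V)$.

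The first proposition says that an elliptic flow is, at each scale, as regular as its diffusion matrix.

\begin{prop}\label{multi}
Let $\gamma$ be an elliptic flow of energy $V$ with $m(\gamma_0)<\infty$. Set
\[
\Omega_t(u)=\ev\,|\sa(t,Y_t)-\sa(t,Y_t+G_u)|^2,
\]
with $G_u$ independent of $Y$. Then $t\mapsto\oH_u(\gamma_t)$ is continuous for $0<u\le1$, and for $t_0\le t_1$,
\[
\oH_u(\gamma_{t_1})+\frac\lambda u\int_{t_0}^{t_1}D(\gamma_t,u)\,\dd t\le\oH_u(\gamma_{t_0})+\frac V\lambda+\frac d{\lambda u}\int_{t_0}^{t_1}\Omega_t(u)\,\dd t .
\]
\end{prop}

Since $\Omega_t(u)$ is bounded and $H(\mu^1)\le0$, the case $u=1$ gives
\begin{equation}\label{LlogL}
\int_0^TH(\gamma_t)\,\dd t\le C(1+V+m(\gamma_0)).
\end{equation}
This is a weak form of Krylov's estimate \cite[Chapter 2]{Kr}.

\begin{prop}\label{self}
Let $\gamma$ be a self-consistent flow of energy $V$.
\begin{enumerate}
\item[(A)] If $K_0\in C_c^\infty$ and $\Theta(K-K_0,\gamma_t)\le\theta^2$ for all $t<t_1$, then
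\[
H(\gamma_t)+\frac\lambda4\int_0^tF(\gamma_s)\,\dd s\le H(\rho_0)+\frac V\lambda+C(K_0)\,t,\qquad t\le t_1 .
\]
\item[(B)] If $H(\gamma_t)$ is bounded on $[0,t_1]$, then $\int_0^{t_1}F(\gamma_t)\,\dd t<\infty$.
\item[(C)] If $H(\gamma_{t_0})\le h$, then $H(\gamma_t)$ is bounded on $[t_0,(t_0+t_*)\wedge T]$. Here $t_*>0$ depends only on $h$, $V$, the data, and an upper bound for $T$.
\end{enumerate}
\end{prop}

\begin{prop}\label{por}
If $\gamma$ is an elliptic flow, $t>0$ and $Z$ is $\sigma$-porous, then $Z$ is $\gamma_t$-null.
\end{prop}

If $F(\mu)<\infty$, then $K*\mu$ is $C^1$, with gradient $K*\nabla\mu$ bounded by $\|K\|_\infty F(\mu)^{1/2}$. We may therefore define
\begin{equation}\label{e}
\begin{split}
e(x,\mu)&:=\dv_x[a(x,\mu)]-b(x,\mu)\\
&\phantom{:}=E_0(x,K*\mu(x))+E_1(x,K*\mu(x))\,K*\nabla\mu(x),
\end{split}
\end{equation}
where $E_0$ and $E_1$ are bounded and continuous. We abbreviate $a(\mu)=a(\cdot,\mu)$ and $e(\mu)=e(\cdot,\mu)$.

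\begin{prop}\label{stab}
Let $\rho,\gamma\in\CC$ solve \eqref{tilt} with square integrable tilts $w^\rho$ and $w^\gamma$, and let both have bounded entropy on $[0,t_1]$. Put
\[
S=\rho+\gamma,\qquad p=\frac{\rho-\gamma}S,\qquad\omega=\frac{4\rho^2\gamma^2}{S^3}\le\rho\wedge\gamma,\qquad\xi=\nabla\log\rho-\nabla\log\gamma,
\]
with the convention $0/0=0$, and put $r=w^\rho-w^\gamma-e(\rho)+e(\gamma)$. Let either $U_t=\rr^d$ for all $t$, or $U_t=\{\rho_t<\gamma_t\}$ for all $t$. Then $\EE(t):=\int_{U_t}Sp^2\,\dd x$ is continuous on $[0,t_1]$. There it satisfies $\|\rho_t-\gamma_t\|_{L^1}^2\le8\EE(t)$ and
\[
\EE(t)+\lambda\int_0^t\!\int_{U_s}\omega|\xi|^2\,\dd x\,\dd s\le C\int_0^tF(\gamma_s)\EE(s)\,\dd s+\frac2\lambda\int_0^t\!\int_{U_s}\omega|r|^2\,\dd x\,\dd s .
\]
\end{prop}

The last two propositions are the probabilistic bounds.

\begin{prop}\label{upper}
For every $\gamma\in\CC$,
\begin{equation}\label{ubd}
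\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\pp\big(\rho^N\in\mathbb B(\gamma,\delta)\big)\le-J(\gamma).
\end{equation}
Moreover, $\limsup_N\frac1N\log\pp(\rho^N\in\Gamma)\le-\inf_\Gamma J$ for every closed $\Gamma\subset\CC$.
\end{prop}

\begin{prop}\label{lower}
If $J(\gamma)<\infty$ and $\sup_tH(\gamma_t)<\infty$, then \eqref{lbd} holds.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{reg}.}
Let $Y$ and $Y'$ be independent copies of the process \eqref{Y}, and let $Z$ be the set of discontinuity points of $K^{(1)}$. Porous sets are Lebesgue-null, and translates of $Z$ are $\sigma$-porous. Conditioning on $Y'$, we see from Prop.~\ref{por} (or from Asmp.~\ref{ass}(c) if $t=0$) that $Y_t-Y'_t+z\notin Z$ a.s., for each $t$ and $z$.

Define $K^{(1)}_n$ from $K^{(1)}$ as $K_n$ was defined from $K$. If $t_n\to t$ and $z_n\to z$, then
\[
(K^{(1)}-K^{(1)}_n)(Y_{t_n}-Y'_{t_n}+z_n)\to0\qquad\text{a.s.}
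\]
By bounded convergence and compactness of the ranges of $t$ and $z$,
\[
\limsup_{n\to\infty}\ \sup_{t\le T}\Theta(K-K_n^{(1)},\gamma_t)\le\sup|K^{(2)}|^2<\theta^2 .
\]
Now apply Prop.~\ref{self}(A) with $K_0=K_n^{(1)}$ and $n$ large. \ep

\noindent\textbf{Proof of Theorem \ref{borel}.}
Combine Propositions \ref{upper} and \ref{lower}. The last assertion is Prop.~\ref{self}(C) with $t_0=0$. \ep

\noindent\textbf{Proof of Theorem \ref{main}.}
By Theorem \ref{reg}, the bound \eqref{lbd} holds for every $\gamma$, and this gives the lower bound for open sets. By \eqref{lbd} and \eqref{ubd}, the left side of \eqref{ubd} equals $-J(\gamma)$, so $J$ is lower semicontinuous. The processes \eqref{Y} attached to the paths in a level set of $J$ have a common initial law, bounded covariation rates and drifts bounded in $L^2$. Their laws are thus tight, and the level set is compact. \ep

\section{Proof of Proposition \ref{multi}}\label{s3}

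Let $Y\sim\mu$ be independent of $G_s$, and for $f\in L^1(\mu)$ set
\[
\langle f\rangle_s(x)=\frac{(f\mu)^s(x)}{\mu^s(x)}=\ev[f(Y)\mid Y+G_s=x].
\]
By Jensen's inequality, $(\mu^s,|\langle f\rangle_s|^2)\le(\mu,|f|^2)$. Differentiating the Gaussian kernel shows similarly that $(\mu^s,|\nabla\langle f\rangle_s|^2)\le4d\|f\|_\infty^2/s$. The latter bound is not integrable at $s=0$, and the next lemma improves on it.

\begin{lemma}\label{var}
For bounded Borel $f$,
\[
\int_0^u\big(\mu^s,|\nabla\langle f\rangle_s|^2\big)\,\dd s\le\ev\,|f(Y)-f(Y+G_u)|^2 .
\]
\end{lemma}

\noindent\textbf{Proof.}
Both $\mu^s$ and $(f\mu)^s$ solve the heat equation. A direct computation then gives
\[
(\partial_s-\tfrac12\Delta)\big(\mu^s\langle f\rangle_s^2\big)=-\mu^s|\nabla\langle f\rangle_s|^2 .
\]
Integrating over $\rr^d$ with a cutoff, we find that the integral over $[\eps,u]$ equals
\begin{align*}
(\mu^\eps,\langle f\rangle_\eps^2)-(\mu^u,\langle f\rangle_u^2)&\le(\mu,f^2)-(\mu^u,\langle f\rangle_u^2)\\
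&=\ev\,|f(Y)-\langle f\rangle_u(Y+G_u)|^2 .
\end{align*}
Since $\langle f\rangle_u$ is the best predictor of $f(Y)$ from $Y+G_u$, replacing it by $f$ can only increase the right side. Let $\eps\downarrow0$. \ep

\noindent\textbf{Proof of Proposition \ref{multi}.}
Fix $s\in(0,1]$, form $\langle\sa\rangle_s$ and $\langle v\rangle_s$ with $\mu=\gamma_t$, and let $\ell_s=\nabla\log\gamma_t^s$. Smoothing the equation yields
\[
\partial_t\gamma^s=-\dv(\gamma^s\alpha_s),\qquad\alpha_s=\langle v\rangle_s-\langle\sa\rangle_s\ell_s-\dv\langle\sa\rangle_s .
\]
Here $\gamma^s$ is bounded and positive, $\gamma^s\alpha_s\in L^1([0,T],W^{1,1})$, and $\alpha_s,\ell_s\in L^2(\dd\gamma^s_t\dd t)$.

Apply the chain rule to $\varphi_\eps(y)=y\log(y+\eps)$, whose derivative is bounded on bounded sets, and integrate by parts. As $0\le y\varphi_\eps''(y)\le2$ and $y\varphi''_\eps(y)\to1$ when $\eps\downarrow0$, dominated convergence gives
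\[
H(\gamma^s_{t_1})-H(\gamma^s_{t_0})=\int_{t_0}^{t_1}(\gamma^s_t,\ell_s\cdot\alpha_s)\,\dd t .
\]
In particular $H(\gamma_t^s)$ is continuous in $t$. So is $\oH_u(\gamma_t)$, again by dominated convergence.

Being a conditional expectation of $\sa$, the matrix $\langle\sa\rangle_s$ is at least $\lambda I$. By Young's inequality,
\[
\ell_s\cdot\alpha_s\le-\frac\lambda2|\ell_s|^2+\frac1\lambda|\langle v\rangle_s|^2+\frac d\lambda|\nabla\langle\sa\rangle_s|^2 .
\]
Now average over $s\in(0,u)$. Use \eqref{D} for the first term, Jensen's inequality for the second, and Lemma \ref{var}, applied to each entry of $\sa(t,\cdot)$, for the third. \ep

\section{Proof of Propositions \ref{self} and \ref{por}}\label{s4}

We first bound the oscillation of $a(\cdot,\mu)$ by the entropy that $\mu$ carries at the same scales.

\begin{lemma}\label{osc}
Suppose $m(\mu)$ and $H(\mu)$ are finite, $K_0\in C_c^\infty$ and $\Theta(K-K_0,\mu)\le\theta^2$. If $Y\sim\mu$ is independent of $G_u$, then
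\begin{equation}\label{osc1}
\ev\,|a(Y,\mu)-a(Y+G_u,\mu)|^2\le C(K_0)\,u+\frac{\lambda^2}{2d}\,D(\mu,u).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
Let $\mathfrak h(z)=\|\sqrt{\mu(\cdot+z)}-\sqrt\mu\|_{L^2}$. Relative entropy, denoted by $\Ent$, dominates the squared $L^2$ distance between the square roots of the densities. Hence
\[
\ev\,\big\|\sqrt{\mu(\cdot-G_s)}-\sqrt{\mu^s}\big\|_{L^2}^2\le\ev\,\Ent\big(\mu(\cdot-G_s)\,|\,\mu^s\big)=D(\mu,s).
\]
Writing $G_u$ as the difference of two independent copies of $G_{u/2}$, we obtain
\begin{equation}\label{hell}
\ev\,\mathfrak h(G_u)^2\le4D(\mu,u/2)\le4D(\mu,u).
\end{equation}
Put $f=K-K_0$. By the Cauchy--Schwarz inequality,
\begin{align*}
|f*\mu(y+z)-f*\mu(y)|&=\Big|\int f(y-x)\big(\mu(x+z)-\mu(x)\big)\,\dd x\Big|\\
&\le\mathfrak h(z)\Big[\big(|f|^2*\mu(y+z)\big)^{1/2}+\big(|f|^2*\mu(y)\big)^{1/2}\Big].
\end{align*}
For $|z|\le1$, the bracket has $L^2(\mu)$-norm at most $2\theta$ as a function of $y$. Since $K_0$ and $A$ are Lipschitz, it follows that
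\[
\ev\,|a(Y,\mu)-a(Y+z,\mu)|^2\le C(K_0)|z|^2+8L^2\theta^2\,\mathfrak h(z)^2 .
\]
This also holds for $|z|>1$, because $A$ is bounded. Take $z=G_u$, apply \eqref{hell}, and note that $32L^2\theta^2=\lambda^2/(2d)$. \ep

\noindent\textbf{Proof of Proposition \ref{self}.}
By Prop.~\ref{multi}, $\int_0^TD(\gamma_t,u)\,\dd t$ is finite. In particular $H(\gamma_t)<\infty$ for a.e.\ $t$. If \eqref{osc1} holds for $\mu=\gamma_t$ and a.e.\ $t\in[t_0,t_1]$, we can therefore absorb its last term in Prop.~\ref{multi}. After renaming the constant, this gives
\begin{equation}\label{abs}
\oH_u(\gamma_{t_1})+\frac\lambda{2u}\int_{t_0}^{t_1}D(\gamma_t,u)\,\dd t\le H(\gamma_{t_0})+\frac V\lambda+C(K_0)(t_1-t_0).
\end{equation}

(A) Take $t_0=0$ and let $u\downarrow0$. Then $\oH_u\uparrow H$, and $D(\cdot,u)/u\uparrow F/2$ by \eqref{D}.

(B) The measures $\gamma_t$, $t\le t_1$, lie in some $\KK_h$. By \eqref{Kn}, part (A) applies with $K_0=K_n$ and $n$ large.

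(C) Let $h_1=h+V/\lambda+2$. Choose $R$ so large that $\lambda^2R/(2d)$ exceeds the uniform bound $4d\Lambda^2$ on the left side of \eqref{osc1}. Choose $h_2\ge h_1+R$ which also bounds $m(\gamma_t)$, and then $K_0=K_n$ with $\Theta(K-K_0,\cdot)\le\theta^2$ on $\KK_{h_2}$.

We claim that \eqref{osc1} holds for $\mu=\gamma_t$ whenever $\oH_u(\gamma_t)\le h_1$. This is trivial if $D(\gamma_t,u)\ge R$. Otherwise
\[
H(\gamma_t)=D(\gamma_t,u)+H(\gamma_t^u)\le R+h_1,
\]
and Lemma \ref{osc} applies. Thus \eqref{abs} is valid until the continuous function $\oH_u(\gamma_t)$ first reaches $h_1$. By \eqref{abs}, this cannot happen before time $t_0+t_*$, where $t_*=1/C(K_0)$. As $t_*$ does not depend on $u$, we conclude by letting $u\downarrow0$. \ep

\noindent\textbf{Proof of Proposition \ref{por}.}
We may assume that $Z$ is closed and porous, with constant $c$. Let $Y$ be as in \eqref{Y}, with natural filtration $(\FF_s)$.

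\smallskip
\noindent\textbf{Step 1.} We show that there is $p_0>0$ such that
\begin{equation}\label{ball}
\pp\big(|\sM_t-\sM_s-\eta|<c\sqrt{t-s}\ \big|\ \FF_s\big)\ge p_0
\end{equation}
for all $s<t$ and all $\FF_s$-measurable $\eta$ with $|\eta|\le\sqrt{t-s}$. By conditioning and scaling, take $s=0$, $t=1$ and $\eta$ deterministic. Let $N_u=\sM_u-u\eta$ and $q_u=c^2-|N_u|^2$. While $q_u>0$, the drift of $q_u^2$ is
\[
8N_u\cdot\sa N_u-4q_u\operatorname{tr}\sa+4q_u\,\eta\cdot N_u\ge8\lambda c^2-C_1q_u\ge-C_2q_u^2 ,
\]
for constants $C_1,C_2$ depending only on $c,d,\lambda,\Lambda$. So $e^{C_2u}q_u^2$, stopped when $q$ vanishes, is a submartingale. This gives $c^4\le e^{C_2}c^4\,\pp(q_1>0)$, which is \eqref{ball}.

\smallskip
\noindent\textbf{Step 2.} For $s$ close to $t$, porosity provides a point $y$ with
\[
|y-Y_s|<\sqrt{t-s},\qquad\mathrm{dist}(y,Z)>2c\sqrt{t-s}.
\]
It can be chosen from a countable dense set, hence measurably in $Y_s$. By \eqref{ball} with $\eta=y-Y_s$,
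\[
\pp(Y_t\in Z\mid\FF_s)\le1-p_0+\pp\Big(\int_s^t|v|\,\dd u>c\sqrt{t-s}\ \Big|\ \FF_s\Big).
\]
The last term has expectation at most $c^{-2}\,\ev\int_s^t|v|^2\,\dd u$, which tends to zero as $s\uparrow t$. By L\'evy's zero-one law and path continuity, the left side converges a.s.\ to $\mathbf 1_{\{Y_t\in Z\}}$. This indicator is therefore at most $1-p_0$, so it vanishes a.s. \ep

\section{Proof of Proposition \ref{stab} and Corollary \ref{lln}}\label{s5}

\noindent\textbf{Proof of Proposition \ref{stab}.}
The bound $\omega\le\rho\wedge\gamma$ holds because $4x(1-x)^2\le1$ on $[0,1]$. The bound on the $L^1$ distance follows from the Cauchy--Schwarz inequality, since $\int S=2$ and
\[
\|\rho_t-\gamma_t\|_{L^1}=2\int_{\{\rho_t<\gamma_t\}}S|p|\,\dd x .
\]

\noindent\textbf{Step 1.} By Prop.~\ref{self}(B), both paths have integrable Fisher information on $[0,t_1]$. So $\partial_t\rho=-\dv(\rho\alpha)$ and $\partial_t\gamma=-\dv(\gamma\beta)$ there, with
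\[
\alpha=w^\rho-e(\rho)-a(\rho)\nabla\log\rho,\qquad\beta=w^\gamma-e(\gamma)-a(\gamma)\nabla\log\gamma .
\]
These velocities lie in $L^2(\dd\rho_t\dd t)$ and $L^2(\dd\gamma_t\dd t)$, respectively. We claim that for $\Psi\in C^2([-1,1])$,
\begin{equation}\label{chain}
\int S\,\Psi(p)\,\dd x\,\Big|_0^t=\int_0^t\!\int\omega\,\Psi''(p)\,\xi\cdot(\alpha-\beta)\,\dd x\,\dd s .
\end{equation}

The partial derivatives of $S\Psi(p)$ with respect to $\rho$ and $\gamma$ are $\Psi+(1-p)\Psi'$ and $\Psi-(1+p)\Psi'$. They are bounded, with spatial gradients $(1-p)\Psi''\nabla p$ and $-(1+p)\Psi''\nabla p$. Also,
\[
(1-p)\rho=(1+p)\gamma=2\rho\gamma/S,\qquad\nabla p=2\rho\gamma\,\xi/S^2 .
\]
Integration by parts thus proves \eqref{chain} for the smoothed paths $\rho^u$ and $\gamma^u$, whose velocities are $\langle\alpha\rangle_u$ and $\langle\beta\rangle_u$.

For $f\in L^2(\mu)$ and absolutely continuous $\mu$, we have $\sqrt{\mu^u}\langle f\rangle_u\to\sqrt\mu f$ in $L^2$ as $u\downarrow0$. Indeed, there is a.e.\ convergence on $\{\mu>0\}$, and the norms are at most that of the limit. This applies to the velocities, and also to $\nabla\log\mu^u=\langle\nabla\log\mu\rangle_u$. The integrand in \eqref{chain} is a bilinear form in
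\[
(\sqrt\rho\,\nabla\log\rho,\ \sqrt\gamma\,\nabla\log\gamma)\qquad\text{and}\qquad(\sqrt\rho\,\alpha,\ \sqrt\gamma\,\beta),
\]
whose coefficients are bounded continuous functions of $p$. Hence we may let $u\downarrow0$, and \eqref{chain} follows.

\smallskip
\noindent\textbf{Step 2.} By bounded pointwise approximation of $\Psi''$, the identity \eqref{chain} extends from $\Psi(p)=p^2$ to $\Psi(p)=p^2\mathbf 1_{\{p<0\}}$. In both cases
\[
\EE(t)=2\int_0^t\!\int_{U_s}\omega\,\xi\cdot(\alpha-\beta)\,\dd x\,\dd s ,
\]
so $\EE$ is continuous. Finally,
\[
\alpha-\beta=-a(\rho)\xi-(a(\rho)-a(\gamma))\nabla\log\gamma+r,
\]
and $\sup_x|a(\rho_s)-a(\gamma_s)|^2\le C\|\rho_s-\gamma_s\|_{L^1}^2\le C\EE(s)$. Young's inequality and $\omega\le\gamma$ complete the proof. \ep

\noindent\textbf{Proof of Corollary \ref{lln}.}
By Theorem \ref{main}, the function $J$ has a zero, and it suffices to show that this zero is unique. Let $\rho$ and $\gamma$ solve \eqref{tilt} with $w=0$. Both have bounded entropy by Theorem \ref{reg}. We apply Prop.~\ref{stab} with $U_t=\rr^d$. The functions $E_0$ and $E_1$ in \eqref{e} are now Lipschitz, so
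\[
|r|^2\le C(1+F(\gamma))\,\EE+C\,|K*\nabla(\rho-\gamma)|^2 .
\]
Since $\nabla(\rho-\gamma)=\sqrt{S\omega}\,\xi+p\nabla S$, we have
\[
K*\nabla(\rho-\gamma)=\nabla K_n*(\rho-\gamma)+(K-K_n)*(p\nabla S)+(K-K_n)*(\sqrt{S\omega}\,\xi).
\]
The squares of the first two terms are at most $C(K_n)(1+F(\rho)+F(\gamma))\EE$. The square of the third is at most $(|K-K_n|^2*S)\int\omega|\xi|^2\,\dd x$. By \eqref{Kn} and tightness, $(\gamma_t,|K-K_n|^2*S_t)\to0$ uniformly in $t$. For large $n$ the third term is therefore absorbed by the left side in Prop.~\ref{stab}. Gronwall's lemma then yields $\EE\equiv0$. \ep

\section{Proof of Proposition \ref{upper}}\label{s6}

We use Girsanov's theorem under a finite entropy condition (see \cite{Le}). If $\Ent(\qq|\pp)<\infty$, there are predictable processes $u_i$ such that the $W_i-\int_0^\cdot u_i\,\dd t$ are independent Brownian motions under $\qq$, and
\begin{equation}\label{gir}
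\frac12\,\ev^{\qq}\sum_{i=1}^N\int_0^T|u_i|^2\,\dd t\le\Ent(\qq|\pp).
\end{equation}
The next lemma shows that, under such changes of measure, the discontinuities of $K$ do not obstruct passing to the limit.

\begin{lemma}\label{ident}
Suppose $\Ent(\qq^N|\pp)\le C_0N$ along a sequence of values of $N$. Then the laws of $\rho^N$ under $\qq^N$ are tight in $\CC$. If $\rho^N$ converges in law to $\rho$, then $\Xi(\rho^N)$ converges in law to $\Xi(\rho)$ for every functional
\[
\Xi(\gamma)=\Xi_0(\gamma)+\int_0^T\big(\gamma_t,f(t,\cdot,K*\gamma_t(\cdot),\gamma)\big)\,\dd t
\]
with $\Xi_0$ and $f$ bounded and continuous.
\end{lemma}

\noindent\textbf{Proof.}
By \eqref{gir}, a uniformly chosen particle has a drift bounded in $L^2$. It also has a bounded covariation rate and a tight initial position, so its path law is tight. This implies tightness of the empirical measures on path space (see \cite[Proposition 2.2(ii)]{Sz}), and hence of $\rho^N$.

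Fix $i\ne j$. By It\^o's formula and conditioning on the current position, the marginals of $X_i-X_j$ under $\qq^N$ form an elliptic flow of energy
\[
C\Big(1+\ev\int_0^T(|u_i|^2+|u_j|^2)\,\dd t\Big).
\]
Translate its starting point to the origin, apply \eqref{LlogL} and \eqref{UI}, and average over the pairs. This gives
\begin{equation}\label{pair}
\nu^N(\varphi):=\frac1{N^2}\sum_{i,j}\ev\int_0^T\varphi(X_i-X_j)\,\dd t\le\frac TN+TR\|\varphi\|_{L^1}+\frac{C(1+C_0)}{\log R}
\end{equation}
for Borel $0\le\varphi\le1$ and $R>1$.

The measures $\nu^N$ converge weakly to the measure $\nu$ given by $\nu(\varphi)=\ev\int_0^T(\rho_t,\varphi*\rho_t)\,\dd t$. The bound \eqref{pair} passes to the limit for continuous $\varphi$, and then for indicators of open sets. Thus $\nu$ is absolutely continuous. Using also the tightness of $\nu^N$, we deduce that
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\nu^N(|K-K_n|)=0,\qquad\lim_{n\to\infty}\nu(|K-K_n|)=0 .
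\]

Let $\Xi_n$ be $\Xi$ with $K$ replaced by $K_n$. It is continuous on $\CC$. By the last display, tightness, and the uniform continuity of $f$ on compact sets,
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\ev\,|\Xi_n(\rho^N)-\Xi(\rho^N)|=0,\qquad\lim_{n\to\infty}\ev\,|\Xi_n(\rho)-\Xi(\rho)|=0 .
\]
The claim follows. \ep

\noindent\textbf{Proof of Proposition \ref{upper}.}

\noindent\textbf{Step 1.} Suppose the left side of \eqref{ubd} equals $-h>-\infty$. Then $\gamma_0=\rho_0$. Along some sequence of values of $N$, there are $\delta_N\to0$ for which the measures
\[
\qq^N=\pp(\,\cdot\mid\rho^N\in\mathbb B(\gamma,\delta_N))
\]
satisfy $\limsup\frac1N\Ent(\qq^N|\pp)\le h$. Under $\qq^N$ we have $\rho^N\to\gamma$. By It\^o's formula, Young's inequality and \eqref{gir},
\begin{align*}
\ev^{\qq^N}\Phi_{\rho^N}(g)&=\frac1N\sum_i\ev^{\qq^N}\int_0^T\nabla g(t,X_i)\cdot\sqrt{2a(X_i,\rho^N_t)}\,u_i\,\dd t\\
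&\le\ev^{\qq^N}(g,g)_{\rho^N}+\frac1N\Ent(\qq^N|\pp).
\end{align*}
Lemma \ref{ident} gives $\Phi_\gamma(g)-(g,g)_\gamma\le h$ for every $g$. This is \eqref{ubd}.

\smallskip
\noindent\textbf{Step 2.} Let $\Gamma$ be closed, and suppose that $\frac1N\log\pp(\rho^N\in\Gamma)\to-h>-\infty$ along a subsequence. By Lemma \ref{ident}, along a further subsequence the conditional laws of $\rho^N$ given $\{\rho^N\in\Gamma\}$ have a limit. Choose $\gamma\in\Gamma$ in its support. For each $\delta>0$, the ratio
\[
\pp(\rho^N\in\mathbb B(\gamma,\delta))\,/\,\pp(\rho^N\in\Gamma)
\]
is eventually bounded away from zero along this subsequence. Hence \eqref{ubd} yields $\inf_\Gamma J\le J(\gamma)\le h$. \ep

\section{Proof of Proposition \ref{lower}}\label{s7}

Although $e$ involves a derivative of the measure, it is weakly continuous up to a small multiple of the Fisher information.

\begin{lemma}\label{econt}
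For all $h<\infty$ and $\eta>0$ there is $\delta>0$ with the following property. If $\mu,\nu,\pi\in\KK_h$, the measures $\mu$ and $\nu$ have finite Fisher information, and $d_L(\mu,\nu)\le\delta$, then
\[
\big(\pi,|e(\mu)-e(\nu)|^2\big)\le\eta\,(1+F(\mu)+F(\nu)).
\]
\end{lemma}

\noindent\textbf{Proof.}
Since $|e(\mu)|^2\le C(1+F(\mu))$, the region $|x|>R$ contributes at most $C(h/R)(1+F(\mu)+F(\nu))$. Fix $R$ large, and let $\eps_n^2$ be the supremum in \eqref{Kn} with $r=R$. For $|x|\le R$, the Cauchy--Schwarz inequality gives
\begin{align*}
|K*(\mu-\nu)(x)|&\le2\eps_n+C(K_n)\delta,\\
|K*\nabla(\mu-\nu)(x)|&\le\eps_n\big(F(\mu)^{1/2}+F(\nu)^{1/2}\big)+C(K_n)\delta .
\end{align*}
The functions $E_0$ and $E_1$ in \eqref{e} are uniformly continuous on compact sets. So it suffices to take $n$ large and then $\delta$ small. \ep

\noindent\textbf{Proof of Proposition \ref{lower}.}

\noindent\textbf{Step 1.} We construct the control. Let $w_0$ attain the minimum in \eqref{Jw}, and set $M=1+\int_0^T(\gamma_t,|w_0|^2)\,\dd t$. For $\eps\in(0,1)$ choose a bounded continuous $w(t,x)$ with
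\[
\int_0^T(\gamma_t,|w-w_0|^2)\,\dd t\le\eps .
\]
For $\kappa\in(0,1)$ and $\mu\in M_1$, define
\[
\hw(t,x,\mu)=\chi\,w(t,x)+e(x,\mu^\kappa)-e(x,\gamma_t^\kappa),\qquad\chi=1\wedge\frac{\gamma_t^\kappa(x)}{\mu^\kappa(x)} .
\]
The factor $\chi$ limits the cost by weakening the control where there are too many particles. It will not harm the comparison with $\gamma$, which only uses the region where there are too few.

The map $\mu\mapsto\mu^\kappa$ is bounded and continuous from $M_1$ to $W^{1,1}$, so $\hw$ is bounded and jointly continuous. For $\rho\in\CC$, write $\hw$ for $\hw(t,x,\rho_t)$ and put
\[
\zeta_t(\rho)=1\wedge\Big(M+1-\int_0^t(\rho_s,|\hw|^2)\,\dd s\Big)_+ .
\]
This is continuous in $(t,\rho)$, and $\int_0^T\zeta_t^2\,(\rho_t,|\hw|^2)\,\dd t\le M+1$.

We call $\rho\in\CC$ \emph{controlled} if it solves \eqref{tilt} with tilt $\zeta_t(\rho)\hw$. Every controlled path is a self-consistent flow of energy $2T\|B\|_\infty^2+2(M+1)$. Below, $o(1)$ denotes a quantity that tends to zero as $\kappa\downarrow0$ and then $\eps\downarrow0$, uniformly over controlled paths.

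\smallskip
\noindent\textbf{Step 2.} We show that, for small $\eps$ and then small $\kappa$, every controlled path has $\zeta\equiv1$ and satisfies
\begin{equation}\label{goal}
\sup_t\|\rho_t-\gamma_t\|_{L^1}=o(1),\qquad\frac14\int_0^T\big(\rho_t,\hw\cdot a(\rho_t)^{-1}\hw\big)\,\dd t\le J(\gamma)+o(1).
\end{equation}

Since $\gamma$ has bounded entropy, we can fix $n$ with $\Theta(K-K_n,\gamma_t)\le\theta^2/2$ for all $t$. Then there is $\delta_0>0$ such that $\Theta(K-K_n,\mu)\le\theta^2$ whenever $\|\mu-\gamma_t\|_{L^1}^2\le8\delta_0$ for some $t$.

Let $\EE$ be as in Prop.~\ref{stab}, with $U_t=\{\rho_t<\gamma_t\}$. Let $\tau$ be the supremum of those $t_1\in[0,T]$ for which $H(\rho_t)$ is bounded on $[0,t_1]$ and
\begin{equation}\label{boot}
\sup_{t\le t_1}\EE(t)\le\delta_0,\qquad\int_0^{t_1}(\rho_t,|\hw|^2)\,\dd t\le M .
\end{equation}
On $[0,\tau]$ we have $\zeta=1$. By Prop.~\ref{self}(A) there is $h$, independent of $\rho$, $\eps$ and $\kappa$, such that
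\begin{equation}\label{apr}
\rho_t,\gamma_t,\rho_t^\kappa,\gamma_t^\kappa\in\KK_h\quad(t\le\tau),\qquad\int_0^\tau\big(F(\rho_t)+F(\gamma_t)\big)\,\dd t\le h .
\end{equation}
As $\|\mu^\kappa-\mu\|_{L^1}\le\sqrt{d\kappa F(\mu)}$, the function $\Delta=|\rho^\kappa-\rho|+|\gamma^\kappa-\gamma|$ satisfies
\begin{equation}\label{Del}
\int_0^\tau\!\int\Delta\,\dd x\,\dd t\le C\sqrt{h\kappa}.
\end{equation}

On $[0,\tau]$, the remainder in Prop.~\ref{stab} is
\[
r=(w-w_0)-(1-\chi)w+[e(\rho^\kappa)-e(\rho)]-[e(\gamma^\kappa)-e(\gamma)].
\]
We bound the contribution of each term to $\int_0^\tau\int_{U_t}\omega|r|^2$.
\begin{itemize}
\item Since $\omega\le\gamma$, the first term contributes at most $C\eps$.
\item On $U_t$ we have
\[
\omega(1-\chi)^2\le\rho(1-\chi)\le|\rho-\rho^\kappa|+(\rho^\kappa-\gamma^\kappa)_+\le2\Delta .
\]
By \eqref{Del}, the second term contributes at most $C\|w\|_\infty^2\sqrt{h\kappa}$.
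\item We have $F(\mu^\kappa)\le F(\mu)$, and $d_L(\mu^\kappa,\mu)\to0$ uniformly in $\mu$. By Lemma \ref{econt} and \eqref{apr}, the contributions of the two brackets vanish as $\kappa\downarrow0$.
\end{itemize}
Prop.~\ref{stab} and Gronwall's lemma now give
\begin{equation}\label{close}
\sup_{t\le\tau}\|\rho_t-\gamma_t\|_{L^1}^2\le8\sup_{t\le\tau}\EE(t)=o(1).
\end{equation}

We turn to the cost. By \eqref{close}, \eqref{apr} and Lemma \ref{econt},
\[
\int_0^\tau\big(\rho_t,|e(\rho^\kappa_t)-e(\gamma^\kappa_t)|^2\big)\,\dd t=o(1).
\]
Further, $\rho\chi^2\le\rho^\kappa\chi+|\rho-\rho^\kappa|\le\gamma+\Delta$. By \eqref{close}, also $a(\rho_t)^{-1}\le(1+o(1))\,a(\gamma_t)^{-1}$ on $[0,\tau]$. Together with \eqref{Del} and the choice of $w$, these bounds yield
\begin{equation}\label{cost}
\begin{split}
\int_0^\tau(\rho_t,|\hw|^2)\,\dd t&\le M-1+o(1),\\
\frac14\int_0^\tau\big(\rho_t,\hw\cdot a(\rho_t)^{-1}\hw\big)\,\dd t&\le J(\gamma)+o(1).
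\end{split}
\end{equation}

For small $\eps$ and $\kappa$, both inequalities in \eqref{boot} are thus strict at $t_1=\tau$. Suppose $\tau<T$. By \eqref{apr} and Prop.~\ref{self}(C), the entropy of $\rho$ stays bounded for some time after $\tau$. By Prop.~\ref{stab}, $\EE$ is continuous during that time, so \eqref{boot} persists beyond $\tau$. This contradicts the definition of $\tau$. Hence $\tau=T$, and \eqref{goal} follows from \eqref{close} and \eqref{cost}.

\smallskip
\noindent\textbf{Step 3.} Given $\delta>0$, fix $\eps$ and $\kappa$ such that every controlled path has $\zeta\equiv1$, lies in $\mathbb B(\gamma,\delta)$, and has cost at most $J(\gamma)+\delta$ in \eqref{goal}. The adapted processes
\[
u_i(t)=\zeta_t(\rho^N)\,\big(2a(X_i(t),\rho^N_t)\big)^{-1/2}\,\hw(t,X_i(t),\rho^N_t)
\]
are bounded. By Girsanov's theorem there is a measure $\qq^N$ under which the $W_i-\int_0^\cdot u_i\,\dd t$ are independent Brownian motions, and
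\begin{equation}\label{entN}
\frac1N\Ent(\qq^N|\pp)=\frac14\,\ev^{\qq^N}\int_0^T\zeta_t^2\,\big(\rho^N_t,\hw\cdot a(\rho^N_t)^{-1}\hw\big)\,\dd t .
\end{equation}
This is bounded in $N$. By Lemma \ref{ident}, every subsequence has a further subsequence along which $\rho^N$ converges in law under $\qq^N$, say to $\rho$.

For each test function $g$, It\^o's formula shows that
\[
\Phi_{\rho^N}(g)-\int_0^T\zeta_t\,(\rho^N_t,\hw\cdot\nabla g)\,\dd t
\]
has mean zero and variance $O(1/N)$ under $\qq^N$. Applying Lemma \ref{ident} to this functional, for a countable dense family of $g$, we find that $\rho$ is a.s.\ controlled. Hence $\qq^N(\rho^N\in\mathbb B(\gamma,\delta))\to1$. By Lemma \ref{ident} again, the limit of \eqref{entN} is at most $J(\gamma)+\delta$.

The entropy inequality
\[
\log\pp(\Gamma)\ge-\frac{\Ent(\qq^N|\pp)+\log2}{\qq^N(\Gamma)},\qquad\Gamma=\{\rho^N\in\mathbb B(\gamma,\delta)\},
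\]
now shows that the left side of \eqref{lbd} is at least $-J(\gamma)-\delta$. That left side is non-decreasing in $\delta$, so \eqref{lbd} follows. \ep

\end{document}
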